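\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
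\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathscr S}
\newcommand{\sG}{\mathsf G}
\newcommand{\bG}{\mathbf G}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Zip}{\mathsf G\text{-}\mathrm{Zip}^{\mu}_{\phi}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Zips on splitting models of abelian type]{Zips on splitting models of Shimura varieties of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Shimura variety of abelian type and a prime $p$ at which the adjoint group is a product of Weil restrictions of unramified groups. At very special level we construct a smooth splitting model, and a smooth surjective morphism from its special fiber to a stack of zips for a partial Frobenius. The prime $2$ and wild ramification are allowed, and the proof applies to every Shimura variety that has a canonical integral model in the sense of Pappas-Rapoport. This extends the main theorem of Shen-Zheng, which concerns PEL types A and C at odd primes. It also corrects that theorem: the partial Frobenius cannot be replaced by the usual one.
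\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study Shimura varieties modulo primes at which the group is ramified because of a restriction of scalars. The usual integral models are then singular in general. Our aim is to resolve them and to construct an Ekedahl-Oort (EO) stratification on the resolution, without using a moduli interpretation.\\

At hyperspecial level, the EO strata are the fibers of a smooth morphism to the stack of $G$-zips of Pink-Wedhorn-Ziegler \cite{PWZ11,PWZ15}. See \cite{VW}, \cite{Zha} and \cite{ShZh} for the PEL, Hodge and abelian type cases. For ramified PEL data, Pappas and Rapoport \cite{PR05} defined splitting models by adding a filtration of the Hodge bundle to the moduli problem. Reduzzi-Xiao \cite{RX} found partial Hasse invariants on them in the Hilbert case, and Bijakowski-Hernandez \cite{BH} studied their smoothness and their $\mu$-ordinary locus.

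The work closest to ours is that of Shen and Zheng \cite{SZ}. Their Theorem 1.1 asserts that, for $p>2$, the special fiber of a smooth splitting model of PEL type A or C has a natural smooth surjective morphism to a stack of zips. They ask for splitting models of Hodge and abelian type, and for an extension of their theory to such models. More recently, van den Hove \cite{vdH} introduced splitting versions of local shtukas and applied them to the perfections of special fibers at odd primes, mainly in the PEL case. In this paper we answer the question of Shen-Zheng for their main theorem, at all primes.\\

Let $(\bG,X)$ be a Shimura datum, $p$ a prime, and $E$ the completion of the reflex field at a place above $p$. We assume that there are a finite \'etale $\Q_p$-algebra $F$, a reductive group scheme $H$ over $\cO_F$, and a homomorphism
\begin{equation}\label{hyp}
\bG^c_{\Q_p}\longrightarrow \cG_{\Q_p},\qquad \cG=\Res_{\cO_F|\Z_p}H,
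\end{equation}
inducing an isomorphism of adjoint groups. Here $\bG^c$ is the usual central quotient of $\bG$, equal to $\bG$ in the Hodge type case. Since $H$ may be taken adjoint, the assumption only says that $\bG^{\rm ad}_{\Q_p}$ is a product of Weil restrictions of unramified groups. Let $K_p\subset\bG(\Q_p)$ be the parahoric subgroup with the same facet as $\cG$, and let $K=K_pK^p$ with $K^p$ sufficiently small.

Put $k=\overline{\F}_p$. Let $L|\breve E$ be a finite extension which splits $F$, with ring of integers $\cO$. We index the homomorphisms $F\to L$ by pairs $(j,l)$, where $j:\cO_F\to k$ is the reduction and $1\le l\le e_j$. The reductive group
\[\sG=\prod_{(j,l)}H\otimes_{\cO_F,j}k\]
has an isogeny $\phi$, the \emph{partial Frobenius}. It maps the factor $(j,l)$ identically to the factor $(j,l+1)$ for $l<e_j$, and it maps the factor $(j,e_j)$ to the factor $(\sigma j,1)$ by Frobenius. For example, if $F$ is a totally ramified field, then
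\[\phi(g_1,\dots,g_e)=(g_e^{(p)},g_1,\dots,g_{e-1}).\]
Let $\Zip$ be the stack of zips formed with $\phi$ and the Hodge cocharacter $\mu$ (subsection \ref{ss zips}).

\begin{theorem}[Theorems \ref{thm smooth} and \ref{thm EO}]\label{main}
Let $p$ be any prime, and assume \eqref{hyp}. Suppose that $(\bG,X)$ is of abelian type, or more generally that it has a canonical integral model of level $K_p$ in the sense of Pappas-Rapoport. Let $\sS$ be the base change of this model to $\cO$.
\begin{enumerate}
\item There are a smooth $\cO$-scheme $\sS^\spl$ and a projective morphism $\sS^\spl\to\sS$ which is an isomorphism on generic fibers. The $k$-points of $\sS^\spl$ are the pairs consisting of a point of $\sS(k)$ and a splitting of its $F$-crystal.
\item The special fiber $S=\sS^\spl_k$ carries a natural $\phi$-zip of type $\mu$, and the induced morphism
\[\zeta:S\longrightarrow\Zip\]
is smooth and surjective.
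\end{enumerate}
These constructions are compatible with the action of $\bG(\mathbb A_f^p)$.
\end{theorem}

For the data of \cite{SZ}, the scheme $\sS^\spl$ is the Pappas-Rapoport splitting model (Remark \ref{rem PEL}). The theorem gives EO strata which are non-empty, smooth and of the expected dimension, and it determines their closures. It also implies that the $\mu$-ordinary locus is dense (Corollary \ref{cor ord}).

Our target differs from the one in \cite{SZ}. Write $F=\prod F_i$, with residue fields $\kappa_i$ and ramification indices $e_i$. Then $\sG$ has the $\F_p$-form $\sG_0=\prod_i\Res_{\kappa_i|\F_p}H_{\kappa_i}^{e_i}$, and the theorem of \cite{SZ} is stated for ordinary zips under a similitude subgroup of $\sG_0$. The isogeny $\phi$ appears in \cite[\S3.2]{SZ} at an intermediate stage, and is then removed by a twist. That last step cannot be carried out in general.

\begin{theorem}[Theorem \ref{thm no}]\label{main2}
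If $S\to\sS_k$ is not finite, then the Hodge filtration on $S$ does not underlie any ordinary $\sG_0$-zip. This happens whenever two components $\mu_{j,l}$ and $\mu_{j,l'}$, $l\neq l'$, are non-trivial in the same simple factor of the adjoint group.
\end{theorem}

The simplest instance is a Hilbert modular surface at a ramified prime. The choice of $\phi$ also changes the closure order on the strata (subsection \ref{ss unitary}).\\

We outline the proof of Theorem \ref{main}. The Frobenius of a Breuil-Kisin-Fargues module with $\cG$-structure has one leg for each embedding of $F$, and these legs collide modulo $p$. A splitting factors it into modifications with one leg each. Taken together, the factors behave like a single minuscule modification for $\phi$. We write down a family of split modules over $\cO[[t_1,\dots,t_d]]$ and prove that it is universal on geometric points. Next we construct $\sS^\spl$ from a tower of flag bundles over a finite cover of $\sS$, and identify its complete local rings with these power series rings. The zip is at first defined only on the perfection of $S$. The explicit family shows both that it descends to $S$ and that $\zeta$ is smooth. Surjectivity comes from special points.

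The shape of the family goes back to Faltings, and the successive approximation is modeled on Zink's theory of displays \cite{Zin}. At hyperspecial level, the corresponding description of formal neighborhoods is due to Bartling \cite{Bar} and Ito \cite{Ito}. The choice of special points follows Kisin-Madapusi Pera-Shin \cite{KMS}. For odd $p$, resolutions of local models can be transported to Shimura varieties of abelian type by the local model diagrams of \cite{KPZ}, as in \cite{YZZ}. We do not assume such a diagram. We do not treat compactifications, nor groups outside \eqref{hyp} such as ramified unitary groups.\\

Section 2 defines splittings for an arbitrary $H$ and introduces the family. Section 3 constructs $\sS^\spl$ and proves that it is smooth. Section 4 constructs $\zeta$ and studies the EO strata. Section 5 contains Theorem \ref{main2} and two examples. The Appendix proves the universal property of the family.

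\section{Splitting structures for reductive groups}

\subsection{Group theoretic data}
Let $W=W(k)$, with Frobenius $\sigma$. Fix a uniformizer $\varpi$ of $\cO$ and a generator $\pi$ of the Jacobson radical of $\cO_F$. We have $\cO_F\otimes_{\Z_p}W=\prod_jW_j$, where $W_j=W[\pi]$ is totally ramified of degree $e_j$ over $W$, and $\sigma$ carries $W_j$ to $W_{\sigma j}$. Number the $W$-embeddings $W_j\to\cO$ as $\tau=(j,l)$, $1\le l\le e_j$. Let $\Sigma$ be the set of all $\tau$, and put $\pi_\tau=\tau(\pi)$. We call $(j,e_j)$ a \emph{last} index. Put $(j,l)^+=(j,l+1)$ for $l<e_j$, and $(j,e_j)^+=(\sigma j,1)$.

For a $W$-algebra $A$ put
\[A_j=A\otimes_WW_j,\qquad A^\spl=\prod_{(j,l)\in\Sigma}A_j.\]
A $\cG$-torsor over $A$ is the same as a family of $H$-torsors over the $A_j$. A $\sigma$-linear ring endomorphism $\varphi$ of $A$ induces maps $\varphi:A_j\to A_{\sigma j}$. We define an $\cO_F$-algebra endomorphism $\phi$ of $A^\spl$ by
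\[\phi(a)_{\tau^+}=\varphi(a_\tau)\ \text{ if $\tau$ is last},\qquad \phi(a)_{\tau^+}=a_\tau\ \text{ otherwise}.\]

Fix a Borel pair $(B_0,T_0)$ of $H$. We choose the sign of the Hodge cocharacter so that it splits the Hodge filtration. Its class in $\cG_L$ is represented by a tuple $\mu=(\mu_\tau)$ of antidominant minuscule cocharacters of $T_0$, with $\mu_{j,l}$ defined over $W_j$. Let $U^-_\tau,M_\tau,U^+_\tau$ be the subgroups of $H_{W_j}$ of weights $-1,0,1$. Put $P_\tau=M_\tau U_\tau^+$ and $P^-_\tau=M_\tau U_\tau^-$. Root coordinates give isomorphisms of groups $n:\mathbb G_a^{d_\tau}\to U^-_\tau$ and $n^+:\mathbb G_a^{d_\tau}\to U^+_\tau$. We omit $\tau$ to denote the whole tuple. The Shimura variety has dimension $d=\sum d_\tau$.

On the big cell, conjugation by $\mu_\tau(\xi)$ is given by
\begin{equation}\label{c}
c\big(n(\xi a)\,m\,n^+(a')\big)=n(a)\,m\,n^+(\xi a'),\qquad m\in M_\tau.
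\end{equation}

\subsection{Splitting structures on torsors}
For an $\cO$-algebra $B$ put
\[B_{j,l}=B_j\Big/\prod_{i\ge l}(\pi-\pi_{j,i}),\]
so that $B_{j,1}=B_j$ and $B_{j,e_j+1}=0$. Let $\mathcal H_{j,l}(B)$ be the group of $h\in H(B_{j,l})$ whose reduction modulo $\pi-\pi_{j,l}$ lies in $P_{j,l}(B)$. This defines a smooth affine $\cO$-group with connected fibers.

Multiplication by $\pi-\pi_{j,l}$ identifies $B_{j,l+1}$ with the kernel of $B_{j,l}\to B$. Thus \eqref{c}, with $\xi=\pi-\pi_{j,l}$, defines a morphism on the big cell of $\mathcal H_{j,l}$ with values in $H(B_{j,l+1})$. On the generic fiber it is the projection followed by conjugation by $\mu_{j,l}(\pi-\pi_{j,l})$, hence a homomorphism. The translates of the big cell by its own $\cO$-points cover the special fiber. So it extends uniquely to a homomorphism $c:\mathcal H_{j,l}(B)\to H(B_{j,l+1})$, functorial in $B$.

\begin{definition}
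Let $\cP$ be a $\cG$-torsor over $B$, and let $\cP_{j,1}$ be the corresponding $H$-torsors over the $B_j$. A \emph{splitting structure} on $\cP$ is a family $(\cF_\tau)$ chosen inductively as follows. First, $\cF_{j,l}$ is a $P_{j,l}$-reduction of $\cP_{j,l}/(\pi-\pi_{j,l})$. It determines an $\mathcal H_{j,l}$-torsor. The pushout of this torsor along $c$ is the $H$-torsor $\cP_{j,l+1}$ over $B_{j,l+1}$.
\end{definition}

Splitting structures are represented by a tower of flag bundles $\Spl(\cP)$, which is smooth and projective over the base. If $p$ is invertible, the description of $c$ identifies $\cP_{j,l}$ with $\cP_{j,1}\otimes B_{j,l}$. Then $\Spl(\cP)$ is the scheme of flags of type $\mu$ in $\cP$. For the trivial torsor over $\cO$ we write $\MM^\spl=\Spl(\cG_\cO)$.

\subsection{Split modules}
Let $\xi_0\in W[u]$ be the minimal polynomial of $\varpi$. Choose $q_\tau\in uW[u]$ with $q_\tau(\varpi)=\pi_\tau$, and put
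\[\xi_\tau=\pi-q_\tau(u)\in W_j[[u]].\]
This is a regular parameter, so it generates the kernel of the map $W_j[[u]]\to\cO$ given by $\tau$ and $u\mapsto\varpi$. As $\cO\otimes_WW_j$ is reduced, $\prod_l\xi_{j,l}$ is a unit multiple of $\xi_0$. Write $\xi=(\xi_\tau)$.

By a \emph{frame} we mean a $(p,u)$-adically complete $W[[u]]$-algebra $A$ in which $\xi_0$ is a non-zero-divisor, with a Frobenius lift $\varphi$ extending $\sigma$ and $u\mapsto u^p$. Put $B=A/\xi_0$. A \emph{module} over $A$ is a $\cG$-torsor $\cE$ with an isomorphism $\Phi:\varphi^*\cE[1/\xi_0]\to\cE[1/\xi_0]$. Its de Rham torsor is the $\cG$-torsor $\cE_\dR=\varphi^*\cE/\xi_0$ over $B$.

Let $\cD$ be an $H$-torsor over $A_j$ and $\cF$ a $P_\tau$-reduction of $\cD/\xi_\tau$. The local sections $e$ of $\cD$ which reduce into $\cF$ form a torsor under the group of $h$ with $h\bmod\xi_\tau\in P_\tau$. Such an $h$ lies in the big cell, so $c(h)=\mu_\tau(\xi_\tau)h\mu_\tau(\xi_\tau)^{-1}$ is integral by \eqref{c}. Hence the sections $e\,\mu_\tau(\xi_\tau)^{-1}$ define an $H$-torsor $\cD(\cF)$, the \emph{modification} of $\cD$ along $\cF$.

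We have $A_j/(\xi_{j,l}\cdots\xi_{j,e_j})=B_{j,l}$, and both versions of $c$ are given by \eqref{c}. So a splitting structure on $\cE_\dR$ defines a chain
\[\cD_{j,1}=(\varphi^*\cE)_j,\qquad \cD_{j,l+1}=\cD_{j,l}(\cF_{j,l}),\qquad\text{with}\quad\cD_{j,l}\otimes B_{j,l}=\cP_{j,l}.\]

\begin{definition}
A \emph{splitting} of $\cE$ is a splitting structure on $\cE_\dR$ such that $\Phi$ extends to isomorphisms $\cD_{j,e_j+1}\to\cE_j$.
\end{definition}

Thus a split module is the same as an $H$-torsor $\cD=(\cD_\tau)$ over $A^\spl$, a $P$-reduction $\cF$ of $\cD/\xi$, and an isomorphism
\begin{equation}\label{disp}
\phi^*\big(\cD(\cF)\big)\simeq\cD.
\end{equation}
For $g\in H(A^\spl)$, let $\cE(g)$ be the trivial $\cG$-torsor with Frobenius $b(g)$, where
\[b(g)_j=\mu_{j,e_j}(\xi_{j,e_j})\,g_{j,e_j}\cdots\mu_{j,1}(\xi_{j,1})\,g_{j,1},\]
and with the splitting given by this factorization. Every split module for which $(\cD,\cF)$ is trivial has this form, with $g$ the matrix of \eqref{disp}. Put $H_\mu=\{h\in H(A^\spl):h\bmod\xi\in P\}$. Isomorphisms of split modules $\cE(g')\to\cE(g)$ correspond to elements $h\in H_\mu$ with
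\begin{equation}\label{action}
g'=g*h:=h^{-1}\,g\,\phi(c(h)).
\end{equation}
In this case $b(g')=a^{-1}b(g)\varphi(a)$, where $a\in\cG(A)$ consists of the last components of $c(h)$.

Every perfectoid $\cO$-algebra $B$ used below contains a compatible system $\varpi^\flat$ of $p$-power roots of $\varpi$. Then $W(B^\flat)$ is a frame with $u=[\varpi^\flat]$, and we speak of modules over $B$. Changing $\varpi^\flat$ multiplies $\xi_{j,l}$ by a unit which is $1$ modulo $\xi_0/\xi_{j,l}$, hence $1$ in $B_{j,l+1}$. So splittings and their chains do not depend on $\varpi^\flat$.

From now on $C$ denotes a complete algebraically closed valued extension of $L$. A module over $\cO_C$ has \emph{type $\mu$} if, over $B^+_\dR$, the torsor $\cE$ is the modification of $\varphi^*\cE$ along a flag of type $\mu$ in $\cE_\dR\otimes C$. This flag is unique \cite[Proposition 19.4.2]{SW}, and we call it the Hodge filtration.

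\begin{lemma}\label{lem unique}
\begin{enumerate}
\item A module of type $\mu$ over $\cO_C$ has exactly one splitting, namely the splitting structure extending its Hodge filtration.
\item Let $\cE$ be a module over the perfection $B$ of a finitely generated $k$-algebra. A splitting structure on $\cE_\dR$ is a splitting if it is so at every $k$-point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any splitting gives the Hodge filtration over $C$. By properness, the Hodge filtration extends uniquely to a splitting structure. For this structure $\Phi$ is an isomorphism $\cD_{j,e_j+1}\to\cE_j$ both over $A[1/\xi_0]$ and over $B_\dR^+$, where $A=W(\cO_C^\flat)$. Now use $A=A[1/\xi_0]\cap B^+_\dR$.

(2) An element of $W(B)[1/p]$ which is integral at every $k$-point lies in $W(B)$.
\end{proof}

\subsection{A family of split modules}\label{ss family}
Regard $W$ as a frame with $u=0$, and fix $\bar g\in H(W^\spl)$. Put $\bar b=b(\bar g)$, and let $\bar s\in\MM^\spl(k)$ be the splitting of $\cE(\bar g)$. Take $d$ variables $t=(t_\tau)$, where $t_\tau$ has $d_\tau$ entries. Over the frame $W[[u,t]]$, with $\varphi(t)=t^p$, we put
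\[\cE^\univ=\cE\big(n(t)\bar g\big),\qquad R=W[[u,t]]/\xi_0=\cO[[t]].\]

\begin{lemma}\label{lem chart}
The splitting of $\cE^\univ$ identifies $\Spf R$ with the completion of $\MM^\spl$ at $\bar s$.
\end{lemma}
\begin{proof}
The torsor $\cP_{j,l}$ has a trivialization depending only on the $t_{j,i}$ with $i<l$. In this trivialization $\cF_{j,l}=\bar g_{j,l}^{-1}n(-t_{j,l})P_{j,l}$. Thus the $t_{j,l}$ are coordinates on the successive flag bundles.
\end{proof}

Let $\wt R$ be the $(p,t)$-adic completion of $R[\varpi^{1/p^\infty},t^{1/p^\infty}]$. It is a $p$-torsion free perfectoid ring with tilt $k[[u^{1/p^\infty},t^{1/p^\infty}]]$, and $\cE^\univ$ pulls back to it. Let $\DD$ and $\wt\DD$ be the generic fibers of $\Spf R$ and $\Spf\wt R$. Then $\DD$ is an open polydisc and $\wt\DD\to\DD$ is a v-cover. A $C$-point of $\wt\DD$ is a pair $\mathbf t=(\varpi^\flat,t)$, with $t$ a tuple in the maximal ideal of $\cO_C^\flat$. It lies over $t^\sharp\in\DD(C)$. Let $b_{\mathbf t}\in\cG(A[1/\xi_0])$ be the Frobenius of $\cE^\univ$ at this point, where $A=W(\cO_C^\flat)$.

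We call two elements \emph{close} if they are congruent modulo $[z]$ for some pseudo-uniformizer $z\in\cO_C^\flat$. When $z$ divides $\varpi^\flat$ we have $A[1/\xi_0]/[z]=(A/[z])[1/p]$, and in this sense $b_{\mathbf t}$ is close to $\bar b$. The next result is proved in the Appendix.

\begin{proposition}\label{prop def}
\begin{enumerate}
\item If $\mathbf t$ and $\mathbf t'$ have the same image in $\DD(C)$, then $b_{\mathbf t}=a^{-1}b_{\mathbf t'}\varphi(a)$ for some $a\in\cG(A)$ close to $1$ with $\varphi(a)\equiv1\bmod\xi_0$.
\item Conversely, if $b_{\mathbf t}=a^{-1}b_{\mathbf t'}\varphi(a)$ with $a\in\cG(A)$ close to $1$, then $\mathbf t$ and $\mathbf t'$ have the same image in $\DD(C)$.
\item Let $b\in\cG(A[1/\xi_0])$ be of type $\mu$ and close to $\bar b$. If its splitting reduces to $\bar s$, then $a^{-1}b\varphi(a)=b_{\mathbf t}$ for some $\mathbf t$ and some $a\in\cG(A)$ close to $1$.
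\end{enumerate}
\end{proposition}

\section{Smooth splitting models of Shimura varieties}

\subsection{Canonical integral models}
A \emph{canonical integral model} (\cite[Conjecture 4.2.2]{PR24}, \cite[Definition 4.3]{DY}) is a $\bG(\mathbb A_f^p)$-equivariant system of normal, flat, separated models $\sS_K$ of finite type over $\cO_E$, with finite \'etale transition maps, which satisfies three conditions.
\begin{enumerate}
\item[(a)] For a discrete valuation ring $V$ of mixed characteristic over $\cO_E$, every $V[1/p]$-point of $\varprojlim_{K^p}\sS_K$ extends to $V$.
\item[(b)] The shtuka attached to the $p$-adic local system on the generic fiber extends to $\sS_K$.
\item[(c)] The completion at a $k$-point is isomorphic, compatibly with shtukas, to the completion of the corresponding integral local Shimura variety at its base point.
\end{enumerate}
Such models exist for every datum of abelian type, every prime and every parahoric level. This is \cite[Theorem D(1)]{MW}, which builds on \cite{PR24,DHKZ,DY}.

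We push the shtuka out to $\cG$, and put $\sS=\sS_K\otimes\cO$. Besides (a), we use the following three known facts.

\medskip\noindent
\textbf{(F1)} By G\"uthge \cite{Gut}, $\cG$-shtukas on $\Spd B$ are equivalent to perfect-prismatic $F$-crystals with $\cG$-structure, for $B$ complete with respect to a finitely generated ideal containing $p$. For perfectoid $B$ these are our modules. So every morphism $\Spec B\to\sS$ with $B$ perfectoid gives a module $\cE_B$, compatibly with base change.

\medskip\noindent
\textbf{(F2)} The local system on $\sS_L$ is de Rham \cite{LZ}, and the associated filtered $\cG_L$-torsor $\cP_\dR$ is algebraic \cite[Theorem 1.1]{DLLZ}. By the construction of the shtuka in \cite[\S2.6]{PR24}, there are functorial isomorphisms
\begin{equation}\label{comp}
\cP_\dR\otimes B[1/p]\simeq\cE_{B,\dR}[1/p].
\end{equation}
For $B=\cO_C$, the module $\cE_B$ has type $\mu$ and \eqref{comp} matches the Hodge filtrations.

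\medskip\noindent
\textbf{(F3)} Let $x\in\sS(k)$, and trivialize $\cE_x$, with Frobenius $\bar b$. Let $\cL_x$ be the v-sheaf over $\Spd\cO$ whose points in a perfectoid pair $(B,B^+)$ are the $b\in\cG(W(B^{\flat+})[1/\ker\theta])$ which are bounded by $\mu$ and close to $\bar b$. The elements $a\in\cG(W(B^{\flat+}))$ close to $1$ act by $b\mapsto a^{-1}b\varphi(a)$. There is a morphism
\[\cL_x\longrightarrow\Spd\wh\cO_{\sS,x}\]
which is a v-torsor for this action, and the shtuka on the target is the descent of the tautological one. For integral local Shimura varieties this is Gleason's description of tubular neighborhoods \cite[\S2.4]{Gle}; see also \cite[\S3]{PR22}. It applies to $\sS$ by (c) and by \cite[Proposition 5.3.1]{PR22}, which says that these completions are unchanged by a map inducing an isomorphism of adjoint groups.

\subsection{Construction of the splitting model}\label{ss constr}
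We first extend $\cP_\dR$ over a finite cover of $\sS$. The superscript $\pf$ denotes perfection.

\begin{lemma}\label{lem cover}
There is a normal $\cO$-flat scheme $\sS'$, finite over $\sS$, with an action of a finite group $\Gamma$ over $\sS$ such that $\sS'_L/\Gamma=\sS_L$, and with the following $\Gamma$-equivariant data:
\begin{itemize}
\item a $\cG$-torsor $\cP'$ on $\sS'$ extending $\cP_\dR$;
\item an isomorphism $\alpha:\cP'\simeq\cE_\dR$ over $(\sS'_k)^\pf$.
\end{itemize}
At every $\cO_C$-point of $\sS'$, the isomorphism \eqref{comp} is integral and reduces to $\alpha$.
\end{lemma}
\begin{proof}
We treat each connected component of the normalization of $\sS$ separately. Let $\Spec B$ be an affine open in it, and $\overline B$ an absolute integral closure of $B$. The $p$-adic completion $\wt B$ of $\overline B$ is perfectoid. Beauville-Laszlo gluing of $\cP_\dR$ and $\cE_{\wt B,\dR}$ along \eqref{comp} gives a torsor over $\overline B$. It is identified with $\cP_\dR$ over $\overline B[1/p]$, and with $\cE_\dR$ over
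\[(\overline B/p)_{\rm red}=\varinjlim\,(B'/p)^\pf,\]
where $B'$ runs through the finite normal extensions of $B$ in $\overline B$. By finite presentation, the torsor and both identifications come from one $B'$. Every $\cO_C$-point of $B'$ extends to $\wt B$, so the last assertion holds over $B'$.

That assertion determines $\cP'$, because a function on the generic fiber of a normal scheme of finite type over $\cO$ is regular if it is integral at all $\cO_C$-points. It also determines $\alpha$, because every $k$-point lifts to an $\cO_C$-point. Now cover the component by finitely many $\Spec B$, and normalize it in a Galois extension of its function field containing all the $B'$. By uniqueness, the local data glue and are equivariant.
\end{proof}

\begin{definition}
The Hodge filtration is a section of $\Spl(\cP')$ over $\sS'_L$. Let $Y$ be the normalization of the closure of this section. The \emph{splitting model} is $\sS^\spl=Y/\Gamma$, and $S$ is its special fiber.
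\end{definition}

The scheme $\sS^\spl$ is normal, flat over $\cO$ and projective over $\sS$, with generic fiber $\sS_L$. Enlarging $\sS'$ replaces $\sS^\spl$ by a finite birational cover, so it does not change $\sS^\spl$. The construction commutes with finite \'etale base change, and is therefore compatible with $\bG(\mathbb A_f^p)$.

Through $\alpha$ we get a $\Gamma$-invariant splitting structure on $\cE_\dR$ over $Y_k^\pf$. It descends to $S^\pf$, since $Y_k/\Gamma\to S$ is a universal homeomorphism. At the closed point of an $\cO_C$-point of $\sS^\spl$, it is the reduction of the unique splitting of Lemma \ref{lem unique}(1). By Lemma \ref{lem unique}(2), it is a splitting of $\cE$ over $S^\pf$. In particular we have a map
\begin{equation}\label{points}
S(k)\longrightarrow\{(x,s):\ x\in\sS(k),\ s\text{ a splitting of }\cE_x\}.
\end{equation}
Its fibers are finite, because $Y\to\Spl(\cP')$ and $\sS'\to\sS$ are finite.

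\subsection{Smoothness of the splitting model}
Fix a pair $(x,s)$ and an isomorphism $(\cE_x,s)\simeq\cE(\bar g)$. We use the notation of subsection \ref{ss family}. Say that $\tilde x\in\sS(\cO_C)$ \emph{reduces to $(x,s)$} if it specializes to $x$ and the splitting of $\cE_{\tilde x}$ specializes to $s$.

\begin{proposition}\label{prop f}
There are a morphism $f:\Spec R\to\sS$ centered at $x$, and an isomorphism of modules $\beta:\cE^\univ_{\wt R}\simeq\cE_{\wt R}$ extending the given one at $x$, with the following properties.
\begin{enumerate}
\item The map $f$ injects $\DD(C)$ into the set of $\cO_C$-points reducing to $(x,s)$. Every such point is in the image after enlarging $C$.
\item Under $\beta$ and \eqref{comp}, the tautological section of $\cE^\univ_\dR$ descends from $\wt\DD$ to a section $\eta$ of $f^*\cP_\dR$ over $\DD$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B$ be $\cO_C$, or $\wt R$ with its $(p,t)$-adic topology. The product of $\Spd B$ with $\Spa k((T^{1/p^\infty}))$ is a perfectoid space in which the locus $p\ne0$ is dense. Indeed, for $\wt R$ it is a perfectoid open polydisc and this locus is $u\ne0$. For $\cO_C$ it is connected and the complement of the locus is one point. This has two consequences. Boundedness by $\mu$, which is a closed condition, can be checked where $p\neq0$. Also, a morphism $\Spd B\to\Spd\wh\cO_{\sS,x}$ over $\Spd\cO$ is determined by its restriction to $p\ne0$.

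Thus $\cE^\univ$ defines a morphism $\Spd\wt R\to\cL_x$, and so $\tilde f:\Spd\wt R\to\Spd\wh\cO_{\sS,x}$. By Proposition \ref{prop def}(1) and (F3), the value of $\tilde f$ at a point of $\wt\DD(C)$ depends only on its image in $\DD(C)$. Functions on a perfectoid space are determined by their values, and functions on a smooth rigid space satisfy v-descent \cite[Proposition 10.2.3]{SW}. Hence $\tilde f$ gives a local homomorphism $\wh\cO_{\sS,x}\to\cO^+(\DD)=R$. This is $f$. It induces $\tilde f$ by the first paragraph, and (F3) and (F1) provide $\beta$.

At two points of $\wt\DD(C)$ with the same image, the specializations of $\beta$ differ by the element $a$ of Proposition \ref{prop def}(1). It acts on de Rham torsors through $\varphi(a)\bmod\xi_0$, which is $1$. So (2) follows by v-descent.

By $\beta$ and Lemma \ref{lem unique}(1), the points of $f(\DD(C))$ reduce to $(x,s)$. Injectivity is Proposition \ref{prop def}(2) together with (F3). Finally, let $\tilde x$ reduce to $(x,s)$. After enlarging $C$, its generic point lifts to some $b\in\cL_x(C,\cO_C)$. By the first paragraph, $b$ defines a lift $\Spd\cO_C\to\cL_x$ of $\tilde x$. So $\cE_{\tilde x}$ is the module defined by $b$, compatibly with the trivialization at $x$. The splitting of $b$ therefore reduces to $\bar s$, and Proposition \ref{prop def}(3) applies.
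\end{proof}

\begin{theorem}\label{thm smooth}
The map \eqref{points} is bijective. If $y$ corresponds to $(x,s)$, then $f$ lifts to $\sS^\spl$ and induces an isomorphism $\wh\cO_{\sS^\spl,y}\simeq R$. In particular, $\sS^\spl$ is smooth over $\cO$.
\end{theorem}
\begin{proof}
Let $Z$ be the closure of $\Spec R[1/p]$ in $\sS^\spl\times_\sS\Spec R$. It is integral, and proper and birational over $R$. By $\cO$-flatness, each closed point of $Z$ is the specialization of a point of $\DD(C)$. So it lies in the finite fiber of \eqref{points} over $(x,s)$. Hence $Z$ is finite over $R$, and $Z=\Spec R$ by normality. Thus $f$ lifts to $\sS^\spl$, and its center $y$ lies over $(x,s)$. Any other point over $(x,s)$ lifts to an $\cO_C$-point reducing to $(x,s)$, and so equals $y$ by Proposition \ref{prop f}(1). This proves bijectivity.

Let $]y[$ be the generic fiber of $\Spf\wh\cO_{\sS^\spl,y}$, an open subspace of the analytic Shimura variety. Both $\DD$ and $]y[$ are smooth Berkovich spaces of dimension $d$ without boundary. By Proposition \ref{prop f}(1), the map $\DD\to\,]y[$ is surjective, and injective on geometric points. It has discrete fibers and no boundary, so it is finite near each point \cite[\S3.1]{Ber}. It is flat, because both spaces are regular of the same dimension. It is generically \'etale, because $L$ has characteristic zero. So its local degrees are $1$, and it is an isomorphism.

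A normal complete noetherian local flat $\cO$-algebra with residue field $k$ is the ring of functions bounded by $1$ on its generic fiber \cite[Theorem 7.4.1]{dJ}. Therefore $\wh\cO_{\sS^\spl,y}=R$.
\end{proof}

\subsection{The de Rham torsor}\label{ss dR}
Let $\wt R_0=k[[t^{1/p^\infty}]]$, a perfect quotient of $\wt R$.

\begin{proposition}\label{prop torsor}
The pullback of $\cP'$ to $Y$, its splitting structure and $\alpha$ descend to a $\cG$-torsor $\cP$ on $\sS^\spl$, a splitting structure on $\cP$, and an isomorphism $\alpha$ over $S^\pf$. At each $y\in S(k)$, the section $\eta$ extends to an isomorphism $\cE^\univ_\dR\simeq\cP_R$ of torsors with splitting structure. Over $\wt R_0$, its composite with $\alpha$ is the isomorphism induced by $\beta$.
\end{proposition}
\begin{proof}
Let $\Spec R'=Y\times_{\sS^\spl}\Spec R$. The ring $R'$ is a product of normal complete local rings, so $\cP'$ is trivial over it. In a trivialization, the pullback of $\eta$ has coordinates bounded by $1$, by the last assertion of Lemma \ref{lem cover}. By \cite[Theorem 7.4.1]{dJ} it extends to a section over $R'$, which is $\Gamma$-invariant.

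Put $\cP=\cP'_Y/\Gamma$. Taking invariants commutes with flat base change, so $\cP_R\simeq\cG_R$ and $\cP_L=\cP_\dR$. Hence $\cP$ is a torsor, and it pulls back to $\cP'_Y$. The splitting structure and $\alpha$ are invariant, so they descend. The two splitting structures over $R$ agree at all points of $\DD(C)$ by Lemma \ref{lem unique}(1), so they are equal.

Over $\wt R[1/p]$, the composite of $\eta$ and \eqref{comp} is induced by $\beta$, since this holds on $\wt\DD$. In particular \eqref{comp} is integral over $\wt R$. It remains to see that it reduces to $\alpha$ over $(\wt R/p)_{\rm red}$. As $\wt R$ is $p$-torsion free, every prime minimal over $p$ is the center of a rank one valuation with $p\neq0$, that is, of a homomorphism $\wt R\to\cO_C$. At such a prime the claim holds by Lemma \ref{lem cover}. This suffices.
\end{proof}

\begin{remark}\label{rem PEL}
For the PEL data of \cite{SZ}, the modules $\cE_B$ come from the universal $p$-divisible group. One can then take for $\cP'$ the torsor of frames of $\mathcal H=H^1_\dR$. A splitting structure on it is a filtration $(\mathscr F^l_j)$ as in \cite{PR05}. The torsor $\cP_{j,l}/(\pi-\pi_{j,l})$ corresponds to the bundle $\mathcal M_j^l=\ker(\pi-\pi_{j,l}\mid\mathcal H_j/\mathscr F_j^{l-1})$, and $\cF_{j,l}$ corresponds to $\mathscr F_j^l/\mathscr F_j^{l-1}$. The Pappas-Rapoport model is smooth, so it is the normalized closure of its generic fiber in the scheme of such filtrations. Thus its part over our Shimura variety is $\sS^\spl$. No proof below uses this remark.
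\end{remark}

\section{Zips for the partial Frobenius and Ekedahl-Oort stratification}

\subsection{$\phi$-zips}\label{ss zips}
For a $k$-algebra $B$ we have $\sG(B)=H(B^\spl/\pi)$. The endomorphism $\phi$ of $B^\spl$ attached to the absolute Frobenius induces the isogeny $\phi$ of $\sG$. We keep the notation $P$, $P^-$, $M$, $U^\pm$ for the corresponding subgroups of $\sG$. Put $Q=\phi(P^-)$.

\begin{definition}
A \emph{$\phi$-zip of type $\mu$} on a $k$-scheme consists of a $\sG$-torsor $I$, a $P$-reduction $I_+$, a $Q$-reduction $I_-$, and an isomorphism of $\phi(M)$-torsors $\iota:\phi_*(I_+/U^+)\simeq I_-/R_uQ$. Here $\phi_*$ denotes pushout.
\end{definition}

Trivializing $I_+$ and $I_-$ compatibly with $\iota$ identifies the stack of $\phi$-zips with
\[\Zip=[\mathsf E\backslash\sG],\qquad \mathsf E=\{(q,q')\in P\times Q:\ \phi(\bar q)=\bar q'\}.\]
The bars denote Levi components, and the action is $g\mapsto qgq'^{-1}$. The group $\mathsf E$ is smooth of dimension $\dim\sG$.

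The differential $d\phi$ need not vanish. However, it maps the factor $\tau$ of $\Lie\sG$ to the factor $\tau^+$, and it kills the last factors. So we have:
\begin{equation}\label{nilp}
\text{the composite of $d\phi$ with a linear map preserving each factor is nilpotent.}
\end{equation}
Hence every endomorphism $\phi\circ\Int(g)$ has finitely many fixed points. The Lang-Steinberg theorem therefore applies to $\phi$, and the zip datum $(\sG,P,Q,\phi)$ is orbitally finite in the sense of \cite[\S7]{PWZ11}.

Let $\mathsf T_0\subset\sG$ be the torus given by $T_0$, let $\mathsf W$ be the Weyl group, and let $J$ be the type of $P$. Put $\psi=\phi\circ\Int(w_0w_{0,J})$, where $w_0$ and $w_{0,J}$ are the longest elements of $\mathsf W$ and $\mathsf W_J$. By \cite[\S\S5--7]{PWZ11}, the $\mathsf E$-orbits $\sG^w$ are indexed by the set ${}^J\mathsf W$ of minimal coset representatives. Each of them meets the normalizer of $\mathsf T_0$ and has codimension $d-\ell(w)$. The open orbit contains $1$. The closure order is
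\begin{equation}\label{order}
w'\preceq w\iff vw'\psi(v)^{-1}\le w\ \text{ for some }v\in\mathsf W_J.
\end{equation}

\subsection{Construction of the universal $\phi$-zip}\label{ss univ zip}
Let $A$ be a frame with $u=0$, so that $B=A/p$ and $\xi_\tau=\pi$. A split module over $A$ gives a $\phi$-zip over $B$ as follows. Put $I=\cD/\pi$ and $I_+=\cF$. By \eqref{c}, for $h\in H_\mu$ the element $c(h)\bmod\pi$ lies in $P^-$ and has the same Levi component as $h\bmod\pi$. So $\cD(\cF)/\pi$ has a $P^-$-reduction with Levi quotient $I_+/U^+$. Transporting it by \eqref{disp} gives $I_-$ and $\iota$. By \eqref{action}, the zip of $\cE(g)$ is represented by $g\bmod\pi\in\sG(B)$.

In particular we get a $\phi$-zip on $S^\pf$. Its part $(I,I_+)$ is already defined on $S$, by Proposition \ref{prop torsor}:
\begin{equation}\label{hodge}
I=(\cP_\tau/\pi)_\tau,\qquad I_+=(\cF_\tau)_\tau.
\end{equation}

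\begin{proposition}\label{prop zip}
The pair $(I_-,\iota)$ descends uniquely from $S^\pf$ to $S$. On the complete local ring $k[[t]]$ at a point $y\in S(k)$, the resulting $\phi$-zip is represented by $n(t)\bar g\bmod\pi$.
\end{proposition}
\begin{proof}
The pairs $(I_-,\iota)$ completing \eqref{hodge} to a zip are represented by a separated $S$-scheme $Z$, \'etale locally a product with $\sG/R_uQ$. We have a section of $Z$ over $S^\pf$. The split module $\cE^\univ/u$ over the frame $W[[t]]$ gives, through $\eta$, a section over $k[[t]]$. By Proposition \ref{prop torsor}, the two sections agree over $\wt R_0$.

Choose an affine open $\Spec B\subset S$ whose perfection maps into an affine open of $Z$. A function on the latter pulls back to some $a\in B^{1/p^m}$. For each closed point $y$, the ring $B^{1/p^m}\otimes_B\wh B_y=k[[t^{1/p^m}]]$ embeds in $\wt R_0$, and the image of $a$ lies in $k[[t]]$. So the class of $a$ in the finite $B$-module $B^{1/p^m}/B$ vanishes in every completion. Hence $a\in B$. The descent is unique because $S$ is reduced.
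\end{proof}

We obtain the morphism $\zeta:S\to\Zip$. By uniqueness it is compatible with $\bG(\mathbb A_f^p)$. The \emph{Ekedahl-Oort strata} are the schemes $S^w=\zeta^{-1}([\mathsf E\backslash\sG^w])$.

\subsection{Smoothness of $\zeta$}
\begin{proposition}\label{prop sm}
The morphism $\zeta$ is smooth.
\end{proposition}
\begin{proof}
The pullback $S^\#\to S$ of $\sG\to\Zip$ is an $\mathsf E$-torsor, so $S^\#$ is smooth over $k$. We must show that $S^\#\to\sG$ is surjective on tangent spaces. By equivariance it is enough to treat one point over each $y\in S(k)$. By Proposition \ref{prop zip}, the map on completions is $((q,q'),t)\mapsto q\,n(t)\bar g\,q'^{-1}$. Restrict it to $q'=\phi(\bar q)$, and translate on the right by $\bar g^{-1}$. The differential is the endomorphism
\[v\longmapsto v-\mathrm{Ad}(\bar g)\,d\phi(v_M)\]
of $\Lie P\oplus\Lie U^-=\Lie\sG$, where $v_M$ is the projection to $\Lie M$. It is invertible by \eqref{nilp}.
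\end{proof}

\subsection{Non-emptiness of EO strata}
In this subsection $C$ is the completion of $\overline L$.

\begin{lemma}\label{lem CM}
Let $T\subset H$ be a maximal torus over $\cO_F$. For each $\tau$, let $\mu'_\tau$ be a cocharacter of $T_{W_j}$ conjugate to $\mu_\tau$. Then there is $\tilde x\in\sS(\cO_C)$ such that $\cE_{\tilde x}$ is isomorphic to the module $\cE'$ with Frobenius $\big(\prod_l\mu'_{j,l}(\xi_{j,l})\big)_j$.
\end{lemma}
\begin{proof}
Put $\mathcal T=\Res_{\cO_F|\Z_p}T$, and let $T_p\subset\bG_{\Q_p}$ be the corresponding maximal torus. Let $\mathbf E'$ be a finite Galois extension of $\Q$ which contains the reflex field and splits $\bG$. For each conjugacy class in the Weyl group choose a different prime $\ell\ne p$ which splits completely in $\mathbf E'$. Choose also an unramified maximal torus of the split group $\bG_{\Q_\ell}$ on which Frobenius acts through that class.

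Over a local field, the conjugacy class of the centralizer of a regular semisimple element is locally constant. So weak approximation in $\Lie\bG$ gives a maximal $\Q$-torus $\mathbf T$ with three properties: it has the chosen type at each $\ell$; some $h\in X$ factors through $\mathbf T_{\mathbb R}$; and $\mathbf T_{\Q_p}=\gamma T_p\gamma^{-1}$ with $\gamma\in\bG(\Q_p)$.

The image of $\mathrm{Gal}(\overline\Q/\mathbf E')$ in the Weyl group of $\mathbf T$ meets every conjugacy class, so it is the whole group. We can therefore extend the given embedding of the reflex field to $\overline\Q\to\overline L$ in such a way that the Hodge cocharacter of $h$, conjugated by $\gamma^{-1}$, maps to $\mu'$.

Consider the special point $[h,\gamma]$. By the reciprocity law, inertia at the chosen place acts through $\mathbf T(\Q_p)$, and an open subgroup acts through $\gamma K_p\gamma^{-1}$. This subgroup fixes the point in the whole prime-to-$p$ tower. By condition (a), the point extends to $\tilde x\in\sS(\cO_C)$. By the same law, its local Galois representation takes values in $\mathcal T(\Q_p)$, with Hodge cocharacter $\mu'$.

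By Fargues' theorem \cite[Theorem 14.1.1]{SW}, a module over $\cO_C$ is determined by its \'etale $\cG(\Z_p)$-torsor together with the $B^+_\dR$-lattice given by $\varphi^*\cE$. For both $\cE_{\tilde x}$ and $\cE'$ this pair is induced from $\mathcal T$, and the lattice has position $\mu'$. Since $\mathcal T(B_\dR)/\mathcal T(B^+_\dR)=X_*(\mathcal T_L)$, the two pairs are isomorphic.
\end{proof}

\begin{proposition}\label{prop surj}
Every EO stratum contains the reduction of a special point.
\end{proposition}
\begin{proof}
Choose a point of $\sG^w$ which normalizes $\mathsf T_0$. By Lang-Steinberg it has the form $a^{-1}\phi(a)$. The torus $a\mathsf T_0a^{-1}$ is $\phi$-stable. So its components are independent of $l$ and are permuted by Frobenius, and it comes from a maximal torus of $H$ over $\cO_F/\pi$. Lift that torus to $T\subset H$. Lift $a$ to an element of $H(W^\spl)$ conjugating $T_0$ to $T$, and put $\mu'=a\mu a^{-1}$.

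Let $\tilde x$ be given by Lemma \ref{lem CM}. It lifts to $\sS^\spl$ by properness. The unique splitting of $\cE'$ is its defining factorization. Since $a^{-1}\mu'(\xi)\phi(a)=\mu(\xi)\,a^{-1}\phi(a)$, the split module $\cE'$ is isomorphic to $\cE(a^{-1}\phi(a))$. So the reduction of $\tilde x$ lies in $S^w$.
\end{proof}

Propositions \ref{prop sm} and \ref{prop surj}, with the description of the orbits, give the following.

\begin{theorem}\label{thm EO}
The morphism $\zeta:S\to\Zip$ is smooth and surjective. For each $w\in{}^J\mathsf W$, the stratum $S^w$ is non-empty, smooth and of pure dimension $\ell(w)$. Its closure is the union of the $S^{w'}$ with $w'\preceq w$ in the order \eqref{order}.
\end{theorem}

\subsection{The $\mu$-ordinary locus}
\begin{corollary}\label{cor ord}
The open EO stratum is contained in the $\mu$-ordinary locus. Hence this locus is dense in $S$ and in $\sS_k$.
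\end{corollary}
\begin{proof}
Over the frame $W$, the map $H_\mu\to\mathsf E(k)$, $h\mapsto(h,\phi(c(h)))\bmod\pi$, is surjective by \eqref{c}. So a point of the open stratum has split module $\cE(g)$ with $g\equiv1\bmod\pi$. Let $\mathcal I\subset\cG(W)$ be the Iwahori subgroup given by $B_0$, and put $\lambda_j=\sum_l\mu_{j,l}$. Lengths of antidominant translations add. Hence $b(g)\in\mathcal I\lambda(\pi)\mathcal I$, and $\lambda(\pi)$ is $\sigma$-straight. The double coset of a $\sigma$-straight element lies in one $\sigma$-conjugacy class \cite[Proposition 4.5]{He}. The Newton point of $\lambda(\pi)$ is the Galois average of $\mu$, so this class is the $\mu$-ordinary one. Finally, the open stratum is dense by Theorem \ref{thm EO}, and $S\to\sS_k$ is surjective.
\end{proof}

\section{Comparison with the usual Frobenius}

\subsection{An obstruction}
The Frobenius of the $\F_p$-form $\sG_0$ maps the factor $(j,l)$ of $\sG$ to the factor $(\sigma j,l)$.

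\begin{theorem}\label{thm no}
\begin{enumerate}
\item If $S\to\sS_k$ is not finite, then the pair $(I,I_+)$ of \eqref{hodge} is not part of any $\sG_0$-zip of type $\mu$ in the sense of \cite{PWZ15}.
\item Suppose that $\mu_{j,l}$ and $\mu_{j,l'}$, with $l<l'$, are both non-trivial in some simple factor of $H^{\rm ad}_{W_j}$. Then $S\to\sS_k$ is not finite.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose a smooth connected projective curve $Z$ with a non-constant map to a fiber of $S\to\sS_k$. The isomorphism $\alpha$ trivializes $\cP$ over $Z^\pf$, and hence over $Z$ after we replace $Z$ by a Frobenius cover. The splitting structure is then a map $Z\to\MM^\spl$. It is non-constant, since \eqref{points} is injective. Let $l$ be minimal such that some $\cF_{j,l}$ is non-constant. For this $l$, all the torsors $I_{j,l}$ are trivial on $Z$.

The sum over $j$ of the Lie algebras of the factors $(j,l)$ is a representation of $\sG_0$ defined over $\F_p$. So a $\sG_0$-zip would give an $F$-zip $(\mathcal V,C^\bullet,D_\bullet)$ on $Z$, with $\mathcal V$ trivial and $C^\bullet$ non-constant. Some $C^i$ then has negative degree. The graded pieces of $D_{i-1}$ are the Frobenius pullbacks of those of $\mathcal V/C^i$, so
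\[\deg D_{i-1}=-p\deg C^i>0.\]
This is impossible for a subbundle of a trivial bundle.

(2) We may assume that $\mu_{j,i}$ is trivial in the given factor for $l<i<l'$. The lowest root $\chi$ of this factor pairs to $1$ with both $\mu_{j,l}$ and $\mu_{j,l'}$. Let $\mu'$ be obtained from $\mu$ by applying the reflection $s_\chi$ to $\mu_{j,l'}$. Lemma \ref{lem CM}, with $T=T_0$, gives $x\in\sS(k)$ whose Frobenius has $j$-component $\prod_i\mu'_{j,i}(\pi)$. The cocharacter $\sum_{i=l}^{l'}\mu'_{j,i}$ is orthogonal to $\chi$, so it commutes with the $\mathrm{SL}_2$ attached to $\chi$. Conjugating the factors $l,\dots,l'$ by an element of $\mathrm{SL}_2(W_j)$ thus gives another splitting of $\cE_x$. The resulting flags $\cF_{j,l}$ run through a projective line. By Theorem \ref{thm smooth}, the fiber over $x$ is infinite.
\end{proof}

\subsection{Example: Hilbert modular surfaces}
Let $p$ be ramified in a real quadratic field. The obstruction can be seen directly in the moduli description used in \cite{RX,SZ}. At a singular point of the Deligne-Pappas model we have $\omega=\mathcal H[\pi]$. The fiber of the splitting model is the projective line of all lines $\mathscr F^1\subset\mathcal H[\pi]$. On it, $\mathcal M^1=\mathcal H[\pi]$ is trivial and $\mathscr F^1\simeq\cO(-1)$. An ordinary $F$-zip structure on $(\mathcal M^1,\mathscr F^1)$ would embed $\cO(p)$ in $\cO^2$. So the Hodge filtration of \cite[\S3.2]{SZ} underlies no ordinary zip for the group used there.

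\subsection{Example: unitary Shimura varieties}\label{ss unitary}
Take a unitary group in three variables over a real quadratic field, indefinite at both real places. Suppose that $p$ is ramified in that field and that the prime above it splits in the CM field. We may take $H=\mathrm{PGL}_3$, and we choose the signatures so that $\mu_1=\mu_2$. Number the simple reflections so that $J=\{s_2\}$ in each factor. Then ${}^J\mathsf W=\{1,s_1,s_1s_2\}^2$. For $v=(s_2,1)$ we have $\psi(v)=(1,s_1)$, and
\[v\,(1,s_1)\,\psi(v)^{-1}=(s_2,1)\le(s_1s_2,1).\]
So the curve $S^{(1,s_1)}$ lies in the closure of the surface $S^{(s_1s_2,1)}$. This relation is absent from the product order given in \cite[\S4.6]{SZ}.

\appendix
\section{Deformations of split modules}

We prove Proposition \ref{prop def}. Fix $C$ and $\varpi^\flat$, put $A=W(\cO_C^\flat)$, and let $\theta:A^\spl\to A^\spl/\xi=\cO_C^\Sigma$ be the projection. Write $g_t=n([t])\bar g$. In each argument we fix a pseudo-uniformizer $z\in\cO_C^\flat$ which divides the systems $\varpi^\flat$ and the tuples $t$ under consideration, and modulo whose Teichm\"uller lift the assumed congruences hold. The ring $A$ is $[z]$-adically complete. Since $\cO_C$ is a domain, each $\xi_\tau$ is a non-zero-divisor modulo every power of $[z]$. We write $g\sim g'$ if $g'=g*h$ with $h\in H_\mu$ and $h\equiv1\bmod[z]$.

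\subsection{Two filtrations}
Let $\vartheta:A\to W(\cO_C)$ be the Frobenius-equivariant lift of $A\to\cO_C$. It sends $[a]$ to $[a^\sharp]$. Put
\[N_r=\ker\big(A\to W(\cO_C/(z^\sharp)^r)\big),\qquad N_\infty=\ker\vartheta.\]
Then $N_0=A$ and $[z]N_r\subset N_{r+1}$. We have $\vartheta(\xi_0)=V(\nu)$, and $\nu$ is a unit because $\varphi(\xi_0)$ maps to a unit multiple of $p$ in $\cO_C$. Since $\vartheta(\xi_0a)=V(\nu\,\vartheta\varphi(a))$, we get
\begin{equation}\label{N}
\xi_0a\in N_r\ \Longrightarrow\ \varphi(a)\in N_r.
\end{equation}

Define $r_m:\Sigma\to\Z_{\ge0}$ by $r_0=0$ and by $r_{m+1}(\tau^+)=r_m(\tau)+1$ or $r_m(\tau)$, according as $\tau$ is last or not. These functions are non-decreasing in $m$ and tend to infinity. Put $r_\infty=\infty$. We define decreasing sequences of ideals $\fJ_m,\fJ'_m\subset A^\spl$ and $\fa_m\subset\cO_C^\Sigma$. At $\tau=(j,l)$, with $r=r_m(\tau)$, their components are
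\[\fJ_{m,\tau}=\{a\in A_j:\ \xi_{j,1}\cdots\xi_{j,l-1}\,a\in[z]N_rA_j\},\quad
\fJ'_{m,\tau}=[z]^{1+r}A_j,\quad \fa_{m,\tau}=(z^\sharp)^{1+r}\cO_C.\]
For $m=\infty$ the last two ideals are zero. We have $\fJ'_m\subset\fJ_m$, $\fJ_0=\fJ_0'=[z]A^\spl$ and $\theta(\fJ'_m)=\fa_m$.

\begin{lemma}\label{lem J}
For $0\le m\le\infty$ the following hold.
\begin{enumerate}
\item $\theta(\fJ_m)\subset\fa_m$.
\item If $t^\sharp\equiv t'^\sharp\bmod\fa_m$, then $[t]\equiv[t']\bmod\fJ_m$.
\item If $\xi a\in\fJ_m$, then $\phi(a)\in\fJ_{m+1}$. The same holds for $\fJ'$.
\item If $h\in H_\mu$ and $h\equiv1\bmod\fJ_m$, then $\phi(c(h))\equiv1\bmod\fJ_{m+1}$. The same holds for $\fJ'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in\fJ_{m,\tau}$. Its image in $(\cO_C/\fa_{m,\tau})[\pi]/\prod_i(\pi-\pi_{j,i})$ is killed by $\prod_{i<l}(\pi-\pi_{j,i})$. Monic polynomials are non-zero-divisors, so this image is a multiple of $\prod_{i\ge l}(\pi-\pi_{j,i})$. It therefore vanishes at $\pi=\pi_{j,l}$.

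(2) We have $[t]-[t']=[z]([t/z]-[t'/z])$, and the second factor lies in $N_r$.

(3) At an index which is not last, the claim for $\fJ$ is the definition. At a last index we have $\xi_0a\in[z]N_rA_j$. So $a=[z]a'$ with $\xi_0a'\in N_rA_j$. Applying \eqref{N} to the coordinates in a $W$-basis of $W_j$ gives $\varphi(a)\in[z]^pN_rA_{\sigma j}\subset[z]N_{r+1}A_{\sigma j}$. The claim for $\fJ'$ holds because $\xi_\tau$ is a non-zero-divisor modulo powers of $[z]$.

(4) The three big cell components of $h$ are congruent to $1$. Now apply \eqref{c} and (3).
\end{proof}

\subsection{Proof of Proposition \ref{prop def}(1)}
We use the frame structure given by $\mathbf t$. Let $\xi'=\epsilon\xi$ be the tuple $\xi$ formed with the system of roots of $\varpi$ in $\mathbf t'$, so that $\epsilon$ is a unit. The Teichm\"uller lifts of the two systems are congruent modulo $[z]N_\infty$. Hence $\xi(\epsilon-1)\in\fJ_\infty$. It follows that $\epsilon\equiv1\bmod[z]$ and $\phi(\epsilon)\equiv1\bmod\fJ_\infty$. Put $g'=g_{t'}\phi(\mu(\epsilon))$. Then
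\[\mu(\epsilon)^{-1}\cdot\mu(\xi')g_{t'}\cdot\phi(\mu(\epsilon))=\mu(\xi)g',\qquad g'\equiv g_t\bmod\fJ_\infty.\]

Define $\delta_0=g'g_t^{-1}$ and $\delta_{m+1}=g_t\,\phi(c(\delta_m))\,g_t^{-1}$. By induction and Lemma \ref{lem J}, $\delta_m\equiv1$ modulo both $\fJ_\infty$ and $\fJ'_m$. In particular $\theta(\delta_m)=1$, so $\delta_m\in H_\mu$ and the recursion makes sense. We have $(\delta_mg_t)*\delta_m=\delta_{m+1}g_t$. Thus $h=\delta_0\delta_1\cdots$ converges $[z]$-adically in $H_\mu$, and $g'*h=g_t$.

Let $a$ consist of the last components of $\mu(\epsilon)c(h)$. Then $a$ is close to $1$ and $b_{\mathbf t}=a^{-1}b_{\mathbf t'}\varphi(a)$. The element $\varphi(a)$ consists of the components $(j,1)$ of $\phi(\mu(\epsilon))\prod_m\phi(c(\delta_m))$. Every factor is $1$ modulo $\fJ_\infty$, and $\fJ_{\infty,(j,1)}$ is contained in the closed ideal $\xi_0A_j$. So $\varphi(a)\equiv1\bmod\xi_0$. \qed

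\subsection{Proof of Proposition \ref{prop def}(2)}
\begin{lemma}\label{lem inj}
Let $m<\infty$. If $g_t\sim g'$ and $g'\equiv g_{t'}\bmod\fJ_m$, then $t^\sharp\equiv t'^\sharp\bmod\fa_m$.
\end{lemma}
\begin{proof}
Write $g'=g_t*h$, so that $h\equiv g_t\,\phi(c(h))\,g_{t'}^{-1}\bmod\fJ_m$. We have $h\equiv1\bmod\fJ_0$. Suppose that $h\equiv1\bmod\fJ_i$ with $i<m$. By Lemma \ref{lem J}(4),
\[h\equiv n([t]-[t'])\bmod\fJ_{i+1}.\]
Since $\theta(h)\in P$, Lemma \ref{lem J}(1) gives $t^\sharp\equiv t'^\sharp\bmod\fa_{i+1}$. By Lemma \ref{lem J}(2), $h\equiv1\bmod\fJ_{i+1}$. The lemma follows by induction.
\end{proof}

By Proposition \ref{prop def}(1), we may assume that $\mathbf t$ and $\mathbf t'$ use the same $\varpi^\flat$. By Lemma \ref{lem unique}(1), $a$ is an isomorphism of split modules. So $g_t=g_{t'}*h$, where $h\in H_\mu$ and the last components of $c(h)$ are those of $a$. The equation $h=g_{t'}\phi(c(h))g_t^{-1}$ shows first that $h_{j,1}\equiv1\bmod[z]$. By \eqref{c} and induction on $l$, it then shows that $h\equiv1\bmod[z]$. Now Lemma \ref{lem inj}, applied for all $m$, gives $t^\sharp=t'^\sharp$. \qed

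\subsection{Proof of Proposition \ref{prop def}(3)}
By Lemma \ref{lem chart}, the splitting of $b$ is the splitting structure of $\cE(g_{t'})$ for some $t'$. By the definition of a splitting, $b=a\,b(g_{t'})$ with $a\in\cG(A)$. Both $b$ and $b(g_{t'})$ are close to $\bar b$, and $A/[z]$ is $p$-torsion free. So $a$ is close to $1$. Hence $a^{-1}b\varphi(a)=b(g_{t'})\varphi(a)=b(g)$ for some $g\equiv\bar g\bmod[z]$. It remains to find $t$ with $g\sim g_t$. We proceed in three steps.

\emph{Step 1: improving an approximation.} Suppose that $g\sim\delta g_t$ with $\delta\equiv1\bmod\fJ_m$. Write $\theta(\delta)=q\,n(v)$ with $q\in P$ and $v\equiv0\bmod\fa_m$. Choose $t'$ with $t'^\sharp=t^\sharp+v$. Then $\delta'=\delta\,n([t]-[t'])$ is $1$ modulo $\fJ_m$, and it lies in $H_\mu$ because $\theta(\delta')=q$. Therefore
\[g\sim(\delta g_t)*\delta'=g_{t'}\,\phi(c(\delta'))\equiv g_{t'}\bmod\fJ_{m+1}.\]

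\emph{Step 2: finding the parameter.} Iterate Step 1, starting from $m=0$ and $t=0$. The untilted parameters converge in $\cO_C$. Fix $t$ such that $t^\sharp$ is their limit. By Lemma \ref{lem J}(2), for every $m$ the element $g$ is equivalent to an element congruent to $g_t$ modulo $\fJ_m$.

\emph{Step 3: convergence.} The filtration $\fJ$ is not separated, so we repeat the construction with $\fJ'$, keeping $t$ fixed. Suppose that $g\sim\delta g_t$ with $\delta\equiv1\bmod\fJ'_m$, as is the case for $m=0$. Write $\theta(\delta)=q\,n(v)$ as before. Steps 1 and 2, together with Lemma \ref{lem inj}, show that $v\equiv0\bmod\fa_{m+1}$. Lift $v$ to $\tilde v\equiv0\bmod\fJ'_{m+1}$, and put $h_m=\delta\,n(-\tilde v)$. Then $h_m\in H_\mu$, $h_m\equiv1\bmod\fJ'_m$, and
\[(\delta g_t)*h_m=n(\tilde v)\,g_t\,\phi(c(h_m))\equiv g_t\bmod\fJ'_{m+1}.\]
The product $h=h_0h_1\cdots$ converges $[z]$-adically in $H_\mu$, and $g*h=g_t$. \qed

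\end{document}
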